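\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\diam}{diam}

\title{On the Complexity of Search Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a Hider picks a location and a Searcher, who pays for everything she examines, tries to find him at least expected cost. For three standard versions of this zero-sum game, we decide whether it can be solved to arbitrary accuracy in polynomial time. Our main result is a deterministic polynomial time approximation scheme for both players in the {\em expanding search game}, on every graph and every network. Only constant factors were known, and finding a best response to a given Hider strategy is APX-hard. The proof shows that, as far as the game is concerned, any graph can be replaced by graphs of bounded pathwidth. Next, we prove that the classical game of Isaacs and Gal, in which the Searcher walks through a network, has no approximation scheme unless $\mathrm P=\mathrm{NP}$. Finally, we answer a question of Fokkink, Lidbetter and V\'egh on the {\em submodular search game}: neither player can improve on the known factor of $2$ without exponentially many oracle queries.
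\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a zero-sum game in which a Hider chooses a point $v$ of a search space and a Searcher chooses a {\em search} $\pi$ of that space. The Searcher pays the cost $C(\pi,v)$ that she has incurred when she first reaches $v$. We write $C(\bp,\bx)$ for the expected payoff under mixed strategies $\bp$ and $\bx$, and $V$ for the value. A Searcher strategy $\bp$ is an {\em $\alpha$-approximation} if $C(\bp,v)\le\alpha V$ for all $v$, and a Hider strategy $\bx$ is an $\alpha$-approximation if $C(\pi,\bx)\ge V/\alpha$ for all $\pi$.

Games of this kind have been solved on trees and on a few other families of spaces. We ask whether, on an arbitrary space, $(1+\eps)$-approximations can be found in polynomial time for every fixed $\eps>0$. The answer depends on how the search is paid for.

\paragraph{Expanding search}
Let $G$ be a connected graph with vertex set $S$, a root $r\in S$ and positive edge costs $c(e)$. The Hider chooses a vertex. A search is a sequence of edges, each joining a vertex that has been reached to a new one, which starts from $r$ and reaches every vertex. The payoff is the total cost of the edges up to the one that reaches the Hider. In the {\em network} version of the game, he may also hide in the interior of an edge. Both versions are due to Alpern and Lidbetter~\cite{AL13}.

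Our main result, proved in Section~\ref{sec:expanding}, is a deterministic polynomial time approximation scheme for the value and for both players' strategies. It applies to all graphs (Theorem~\ref{thm:graph}) and all networks (Theorem~\ref{thm:network}), with no assumption on their structure or on the costs.

\paragraph{Pathwise search}
In the classical game of Isaacs~\cite{Isaacs} and Gal~\cite{Gal79}, the Hider chooses any point of a network. The Searcher starts at the root and moves with speed at most $1$, so she pays again whenever she retraces her steps. In Section~\ref{sec:pathwise} we show that it is NP-hard to approximate the value within some constant factor greater than $1$ (Theorem~\ref{thm:pathwise}).

\paragraph{Submodular search}
Here the Hider chooses an element of a finite set $S$ and the Searcher chooses an ordering $\pi$ of $S$. The payoff is $f(S^\pi_v)$, where $S^\pi_v$ consists of $v$ and its predecessors, and $f$ is a non-decreasing submodular function with $f(\emptyset)=0$, given by a value oracle. The game was introduced in~\cite{FKR}. Fokkink, Lidbetter and V\'egh~\cite{FLV} solved it in the series-parallel decomposable case, gave $2$-approximations for both players in general, and closed their paper by asking for the complexity of finding equilibrium strategies. In Section~\ref{sec:submodular} we show that the factor $2$ is best possible for each player (Theorem~\ref{thm:submodular}). We also show that the scheduling game which they propose for general partial orders is strongly NP-hard.

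\subsection{Motivation, methods, and earlier work}

\paragraph{Games on general networks}
The pathwise game is a central model in the theory of search games~\cite{AG}. Following a Chinese postman tour in a random direction is optimal exactly on the weakly Eulerian networks~\cite{Gal01}, and it is a $4/3$-approximation on every network~\cite{L17}. The hardness result usually quoted for search games is that of von Stengel and Werchner~\cite{SW}. It concerns the exact solution of a different game, whose payoff is the probability of detection by a search of prescribed length.

The expanding search game was solved on trees and on $2$-arc-connected networks in~\cite{AL13}. The solution on trees is a main example of the series-parallel theory of~\cite{FLV}. That theory does not reach graphs with cycles, where the cost of connecting a set to the root need not be submodular. For general networks, Alpern and Lidbetter~\cite{AL19} obtained a factor of about $1.21$. For general graphs, we know of no earlier guarantee better than the factor $2$ given by a minimum spanning tree.

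\paragraph{Best responses}
Hellerstein, Lidbetter and Pirutinsky~\cite{HLP} showed how to turn an approximation algorithm for the Searcher's best response into one for the game. For expanding search, the best response can be approximated within $8$~\cite{HLM} and within $2e+\eps$~\cite{GHKS}. It has an approximation scheme for Euclidean instances, but on general graphs it is APX-hard~\cite{GHKS}. So this method cannot by itself give Theorem~\ref{thm:graph}.

An example shows why the game is easier than its best response problem. Suppose that all distances are tiny compared with the cost $\mu$ of a minimum spanning tree. The Searcher can cut the tree into many small pieces, join each to the root at negligible cost, and search the pieces in random order. She then finds every vertex at expected cost at most about $\mu/2$, and the Hider can always guarantee $\mu/2$. The fine structure of the graph plays no part. We show that all the dense regions of a graph, at whatever scale they occur, can be treated in this way at the same time. What remains is thin enough for dynamic programming.

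\paragraph{Sources of the methods}
Lemma~\ref{lem:basic} rests on Bird's cost allocation for spanning trees~\cite{Bird}. Lemma~\ref{lem:width} combines a dynamic program with boundedly many deadlines, in the manner of~\cite{Sitters,GHKS}, with the best response method of~\cite{FS,HLP}. The process in Lemma~\ref{lem:moat} is moat growing~\cite{GW}, run at the speeds used in the ball construction of Jerrard~\cite{Jerrard} and Sandier~\cite{Sandier}. Layering by distance from a root goes back to Baker~\cite{Baker}, and dense and sparse regions of a metric are treated separately in~\cite{BGK}. We use the existence of light spanners in doubling metrics~\cite{Gottlieb,BLW} as a black box.

The links in Section~\ref{sec:pathwise} adapt the forced edges used in reductions to the traveling salesman problem~\cite{PV}. Theorem~\ref{thm:submodular} hides a random partition behind a uniform matroid, a device from~\cite{GHIM,SF}. Related oracle bounds for linear ordering problems appear in~\cite{ITT,AS}.

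\section{The Expanding Search Game}
\label{sec:expanding}

Let $G$ have $n\ge2$ vertices and rational costs, and fix a rational $\eps\in(0,1/2]$. We write $d$ for the shortest path metric, $\mu=\mu(G)$ for the cost of a minimum spanning tree, and $|\pi|$ for the total cost of a search $\pi$. We put $C(\pi,r)=0$.

Edges that reach no new vertex can always be skipped. So, once $u$ has been reached, the Searcher can reach $v$ at an additional cost of at most $d(u,v)$. In particular, the game on $G$ is equivalent to the game on the complete graph with costs $d$.

Root a minimum spanning tree at $r$. Let $b(v)$ be the cost of the edge from $v$ to its parent, let $b(r)=0$, and write $b(A)=\sum_{v\in A}b(v)$. We call $b$ the {\em Bird allocation}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item A connected subgraph whose vertex set $A$ contains $r$ has cost at least $b(A)$.
\item The value satisfies $\mu/2\le V\le\mu$.
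\item For every Hider strategy $\bx$ there is a search $\hat\pi$ with $|\hat\pi|\le2\mu/\eps$ and $C(\hat\pi,\bx)\le\min_\pi C(\pi,\bx)+\eps\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Adding the parent edges of the vertices outside $A$ gives a connected spanning subgraph. Its cost is at least $\mu=b(A)+b(S\setminus A)$.

(ii) Searching the minimum spanning tree shows that $V\le\mu$. Let the Hider choose $v$ with probability $b(v)/\mu$. If the vertices are reached in the order $v_1,\ldots,v_n$, then by (i) the expected payoff is at least $\mu^{-1}\sum_{i\le j}b(v_i)b(v_j)\ge\mu/2$.

(iii) Follow a best response $\pi$ for as long as its cost does not exceed $\mu/\eps$, and finish with edges of the minimum spanning tree. The resulting search $\hat\pi$ costs at most $(1+\eps)\mu/\eps$, so $C(\hat\pi,v)\le(1+\eps)C(\pi,v)$ for every $v$. Finally, $C(\pi,\bx)\le\mu$.
\end{proof}

\begin{definition}
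A pair of strategies $(\bp,\bx)$ is {\em $\delta$-optimal} for $G$ if
\[
\max_v C(\bp,v)\le\min_\pi C(\pi,\bx)+\delta\mu(G).
\]
\end{definition}

By Lemma~\ref{lem:basic}(ii), such a pair guarantees at most $(1+2\delta)V$ for the Searcher and at least $(1-2\delta)V$ for the Hider. All mixed strategies in this section are computed as explicit lists. We treat three increasingly general classes of graphs.

\subsection{Graphs of bounded pathwidth}

Recall that a {\em path decomposition} is a sequence of vertex sets, called {\em bags}, such that every vertex lies in a non-empty run of consecutive bags and every edge has both ends in some bag.

\begin{lemma}\label{lem:width}
For fixed $\eps$ and $w$, a $4\eps$-optimal pair can be computed in polynomial time from a path decomposition of $G$ with bags of size at most $w$.
\end{lemma}
\begin{proof}
We first approximate the best response to a given $\bx$. Let $L=\lceil2/\eps^2\rceil$, and round the edge costs down to multiples of $\eps\mu/n$. A {\em plan} consists of an edge set $F$ and labels $\lambda(v)\in\{1,\ldots,L\}$ for $v\ne r$, with $\lambda(r)=0$. We require that for each $i\le L$, the subgraph $F_i$ of $(S,F)$ induced by the vertices of label at most $i$ is connected and has rounded cost at most $i\eps\mu$.

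The search $\hat\pi$ of Lemma~\ref{lem:basic}(iii) gives a plan, with labels $\lceil C(\hat\pi,v)/(\eps\mu)\rceil$. Conversely, given a plan, we can grow a tree so that it spans $F_1,F_2,\ldots$ in turn. It has fewer than $n$ edges, so it reaches $v$ at true cost at most $(\lambda(v)+1)\eps\mu$. Hence a plan that minimizes $\sum_v\bx(v)\lambda(v)$ gives a search that is within $3\eps\mu$ of a best response. Its total cost is at most $(L+1)\eps\mu\le4\mu/\eps$.

Such a plan can be found by dynamic programming. Add $r$ to every bag and sweep the decomposition, letting the other vertices enter and leave one at a time. When a vertex enters, we choose its label and its $F$-edges to the current bag. A state records the labels in the bag and, for each $i$, the rounded cost of $F_i$ so far and which vertices of the bag it connects so far. A vertex $v$ may leave only if, for every $i\ge\lambda(v)$, it is connected in $F_i$ to another vertex of the bag. For each state we keep the least value of the objective. The number of states is at most $(Ln+1)^L$ times a function of $L$ and $w$.

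Now let the Hider run the multiplicative weights algorithm~\cite{FS} for $R$ rounds, and answer his strategy $\bx_t$ in round $t$ with the search $\pi_t$ just described. Payoffs lie in $[0,4\mu/\eps]$, so for some $R=O(\eps^{-4}\log n)$ his average regret is at most $\eps\mu$. Let $\bp$ be uniform on $\pi_1,\ldots,\pi_R$, and let $\bx$ be the average of the $\bx_t$. Then
\[
\max_vC(\bp,v)\le\frac1R\sum_{t=1}^RC(\pi_t,\bx_t)+\eps\mu\le\min_\pi C(\pi,\bx)+4\eps\mu. \qedhere
\]
\end{proof}

\subsection{Collapsing sets of small diameter}

This subsection contains the main reduction. A {\em clustering} $\cP$ is a partition of $S$ together with a {\em representative} in each class, where $r$ represents its own class. We write $Q(v)$ for the class of $v$, and
\[
D(\cP)=\sum_{Q\in\cP}\diam Q
\]
for the total diameter in the metric $d$. The {\em quotient} $G/\cP$ is the graph on the representatives in which $u$ and $v$ are adjacent, at cost $d(u,v)$, whenever an edge of $G$ joins their classes.

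A class of small diameter may still be expensive to search, and the quotient forgets this expense. We restore it by adding leaves. Suppose that $D(\cP)\le\eps^2\mu$. For each class $Q$, take a minimum spanning tree of the metric space $(Q,d)$, rooted at the representative. Let $\beta\colon S\to[0,\infty)$ agree on each class with the Bird allocation of its tree. Each tree costs at most $2\mu$, as we see by shortcutting a tour of $G$, and each of its edges costs at most $\eps\mu$.

We cut each tree into edge-disjoint subtrees as follows. Take a lowest vertex whose subtree costs at least $\eps\mu$. Every branch below it costs less than $2\eps\mu$, so some of these branches together cost between $\eps\mu$ and $3\eps\mu$. Remove them and repeat. When no such vertex is left, any remaining edges form the last subtree.

The lower ends of the edges of one subtree form a {\em piece} $P$, and the subtree costs $\beta(P)\le3\eps\mu$. The pieces partition the vertices that are not representatives, and a class has at most $1+2/\eps\le3/\eps$ of them.

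\begin{definition}
The {\em collapsed graph} $G_\cP$ is obtained from $G/\cP$ by adding, for each piece $P$, a leaf that is joined to the representative of its class by an edge of cost $\beta(P)$. Its root is $r$, and we denote its payoff by $C'$.
\end{definition}

The two games differ mainly in that a passage between classes must now go through their representatives. For a search $\pi$ of $G$, we measure the detour by
\[
X(\pi,\cP)=\sum_{uv\in\pi:\ Q(u)\ne Q(v)}\bigl(\diam Q(u)+\diam Q(v)\bigr).
\]

\begin{lemma}\label{lem:transfer}
Suppose $D(\cP)\le\eps^2\mu$. From strategies $\bp'$ and $\bx'$ for $G_\cP$ we can compute strategies $\bp$ and $\bx$ for $G$ such that, for every search $\pi$ of $G$,
\begin{align}
\max_vC(\bp,v)&\le\max_{v'}C'(\bp',v')+3\eps\mu,\label{eq:up}\\
C(\pi,\bx)&\ge\min_{\pi'}C'(\pi',\bx')-2X(\pi,\cP)-3\eps\mu.\label{eq:down}
\end{align}
Furthermore, $\mu(G_\cP)\le|\pi|+2X(\pi,\cP)$ for every $\pi$.
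\end{lemma}
\begin{proof}
The Searcher imitates a search of $G_\cP$ in $G$. She replaces each edge of the quotient by a shortest path. In place of the leaf of a piece $P\subseteq Q$, she goes from the representative of $Q$ to the top of the subtree of $P$, and then searches that subtree. This costs at most $\beta(P)+\diam Q$. The total excess is at most $(3/\eps)D(\cP)\le3\eps\mu$, which proves~\eqref{eq:up}.

The Hider keeps the probabilities of the representatives, and spreads the probability of the leaf of $P$ over $P$ in proportion to $\beta$. To analyze this strategy, fix $\pi$ and define a random search $\pi'$ of $G_\cP$. Independently for each piece $P$, mark one of its vertices, choosing $v$ with probability $\beta(v)/\beta(P)$. Now follow $\pi$. When it first enters a class, $\pi'$ takes the corresponding edge of the quotient. When it reaches the marked vertex of $P$, the search $\pi'$ takes the leaf of $P$.

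Consider the moment at which $\pi$ reaches a vertex $v$. Let $A$ be the set of vertices it has reached, and let $q(v)$ be the cost of the quotient edges taken by $\pi'$. We claim that
\begin{equation}\label{eq:charge}
q(v)+\beta(A)\le C(\pi,v)+2X(\pi,\cP).
\end{equation}
By the triangle inequality, $q(v)$ is at most $X(\pi,\cP)$ plus the cost of the edges between classes that $\pi$ has used so far. Next, fix a class $Q$. Take the edges inside $Q$ used so far, and join the representative to every vertex of $A\cap Q$ that was reached from another class. This connects all of $A\cap Q$ to the representative. By Lemma~\ref{lem:basic}(i) applied to $(Q,d)$, these edges cost at least $\beta(A\cap Q)$. Over all classes, the added edges cost at most $X(\pi,\cP)$. Adding the two estimates gives~\eqref{eq:charge}.

At the same moment, the leaf of $P$ has been taken with probability $\beta(A\cap P)/\beta(P)$, so the expected cost of the leaves taken is $\beta(A)$. If $v$ is a representative, then $\pi'$ has reached it, and so
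\[
\E\,C'(\pi',v)\le C(\pi,v)+2X(\pi,\cP).
\]
If $v$ lies in a piece $P$, condition on $v$ being marked. The other marks are unaffected, so $\pi'$ reaches the leaf of $P$ at expected cost at most $C(\pi,v)+2X(\pi,\cP)+\beta(P)$. The marked vertex has the distribution that the Hider uses on $P$, so averaging proves~\eqref{eq:down}. The last assertion is~\eqref{eq:charge} with $A=S$.
\end{proof}

A search can cross the boundary of a class very often, so $X(\pi,\cP)$ may be large even when $D(\cP)$ is small. We prevent this by enlarging the classes by a random amount.

\begin{lemma}\label{lem:moat}
Given a clustering $\cP_0$ and a fixed integer $N\ge1$, we can compute in polynomial time a probability distribution on at most $n$ clusterings $\cP$ such that
\begin{enumerate}[(i)]
\item each $\cP$ arises from $\cP_0$ by repeatedly merging two classes that are joined by an edge, keeping one of their representatives;
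\item $D(\cP)\le2^ND(\cP_0)$ for each $\cP$;
\item $\E\,X(\pi,\cP)\le4|\pi|/N$ for every search $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We let a parameter $s$ grow from $1$ to $2^N$. Each class $Q$ has a number $a_Q$, initially $\diam Q$. Each vertex $v$ has a number $y_v$, initially $0$, which grows at rate $a_{Q(v)}/2$. As soon as an edge $uv$ between different classes satisfies $y_u+y_v=c(uv)$, we merge the two classes and add their numbers $a_Q$. The new class keeps one of the two representatives, which is $r$ if $r$ is one of them. The process is piecewise linear with fewer than $n$ merges, so it can be computed exactly.

At all times,
\begin{equation}\label{eq:inv}
d(z,z')+y_z+y_{z'}\le s\,a_Q\qquad\text{for all }z,z'\in Q.
\end{equation}
This is true at $s=1$, and between merges both sides grow at rate $a_Q$. Suppose that $Q\ni u$ and $Q'\ni v$ merge along $uv$. Then $d(u,v)\le y_u+y_v$, so for $z\in Q$ and $z'\in Q'$,
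\[
d(z,z')+y_z+y_{z'}\le\bigl(d(z,u)+y_z+y_u\bigr)+\bigl(d(v,z')+y_v+y_{z'}\bigr)\le s(a_Q+a_{Q'}).
\]
This proves~\eqref{eq:inv}. In particular, $\diam Q\le s\,a_Q$. Since the $a_Q$ always sum to $D(\cP_0)$, part (ii) holds throughout the process.

Choose $j$ uniformly from $\{0,\ldots,N-1\}$, choose $s$ uniformly from $[2^j,2^{j+1})$, and let $\cP$ be the clustering at $s$. The density of $s$ is at most $2/(Ns)$. If the ends of an edge $uv$ stay in different classes until $s^*\le2^N$, then its expected contribution to $X$ is at most
\[
\int_1^{s^*}\frac{2}{Ns}\,s\,\bigl(a_{Q(u)}+a_{Q(v)}\bigr)\,ds=\frac4N\bigl(y_u(s^*)+y_v(s^*)\bigr)\le\frac4N\,c(uv).
\]
Summing over the edges of $\pi$ gives (iii).
\end{proof}

From now on, let $N=\lceil16/\eps^2\rceil$ and $\gamma=\eps^22^{-N}$.

\begin{proposition}\label{prop:reduce}
Suppose $D(\cP_0)\le\gamma\mu$. Given a $\delta$-optimal pair for $G_\cP$ for each clustering $\cP$ of Lemma~\ref{lem:moat}, we can compute a $(2\delta+8\eps)$-optimal pair for $G$ in polynomial time.
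\end{proposition}
\begin{proof}
Each $\cP$ has $D(\cP)\le\eps^2\mu$, so Lemma~\ref{lem:transfer} applies. Let $u_\cP$ be the worst-case payoff of the given Searcher strategy for $G_\cP$, and let $u=\min_\cP u_\cP$. The Searcher transfers a strategy that attains this minimum. By~\eqref{eq:up}, she guarantees $u+3\eps\mu$.

The Hider draws $\cP$ from the distribution of Lemma~\ref{lem:moat} and plays the strategy transferred from $G_\cP$. Call this mixture $\bx$, and take $\hat\pi$ as in Lemma~\ref{lem:basic}(iii). Every search $\pi$ with $|\pi|\le2\mu/\eps$ has $2\,\E\,X(\pi,\cP)\le\eps\mu$. Applied to a search of the minimum spanning tree, this gives $\E\,\mu(G_\cP)\le2\mu$. Applied to $\hat\pi$, together with~\eqref{eq:down}, it gives
\[
C(\hat\pi,\bx)\ge\E\bigl[u_\cP-\delta\mu(G_\cP)-2X(\hat\pi,\cP)\bigr]-3\eps\mu\ge u-2\delta\mu-4\eps\mu.
\]
Hence $\bx$ guarantees $u-2\delta\mu-5\eps\mu$ against every search.
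\end{proof}

\subsection{Light graphs}

We call $G$ {\em $\Lambda$-light} if the total cost of its edges is at most $\Lambda\mu(G)$.

\begin{lemma}\label{lem:layers}
There is a $k_0$, depending only on $\Lambda$ and $\eps$, with the following property. For a $\Lambda$-light graph $G$, we can compute in polynomial time a clustering $\cP_0$ with $D(\cP_0)\le\gamma\mu$, and a path decomposition of $G/\cP_0$ with bags of size at most $2k_0$.
\end{lemma}
\begin{proof}
Call $h(v)=d(r,v)$ the height of $v$. Let $\nu(t)$ be the number of edges $uv$ with $h(u)\le t<h(v)$, and let $\ell(k)$ be the measure of $\{t:\nu(t)>k\}$. Then
\[
\sum_{k\ge1}\ell(k)\le\int_0^\infty\nu(t)\,dt\le\Lambda\mu.
\]
Choose $k_0$ so that $\sum_{k\le k_0}1/k\ge2\Lambda/\gamma$. Then some $k\le k_0$ satisfies $k\ell(k)\le\gamma\mu/2$.

The function $\nu$ is constant on each gap between consecutive heights of vertices. Cutting at the gaps on which $\nu\le k$ divides $S$ into layers $S_0,S_1,\ldots$, in order of height. At most $k$ edges join the layers before $S_j$ to the other layers. If $\ell_j$ is the difference between the largest and smallest heights in $S_j$, then $\sum_j\ell_j=\ell(k)$.

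Take a shortest path tree from $r$ and delete its edges between different layers. The components are the classes of $\cP_0$, each represented by its vertex nearest to $r$. The layer $S_0$ is a single class. Each class of a later layer is entered by its own tree edge from an earlier layer, so every layer has at most $k$ classes. A class in $S_j$ has diameter at most $2\ell_j$. Therefore $D(\cP_0)\le2k\ell(k)\le\gamma\mu$.

Let the $j$th bag consist of the classes in $S_j$, together with the earlier classes that have an edge to $S_j$ or to a later layer. This is a path decomposition of $G/\cP_0$ with bags of size at most $2k$.
\end{proof}

\begin{proposition}\label{prop:light}
For fixed $\eps$ and $\Lambda$, a $16\eps$-optimal pair for a $\Lambda$-light graph can be computed in polynomial time.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:moat} to the clustering of Lemma~\ref{lem:layers}. Apart from its costs, each $G/\cP$ arises from $G/\cP_0$ by contracting edges, so it inherits a path decomposition with bags of size at most $2k_0$. For each added leaf of $G_\cP$, repeat a bag that contains its neighbor, and put the leaf in the copy. The bags now have size at most $2k_0+1$. Lemma~\ref{lem:width} gives a $4\eps$-optimal pair for each $G_\cP$, and Proposition~\ref{prop:reduce} completes the proof.
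\end{proof}

\subsection{Arbitrary graphs and networks}

We now collapse the dense regions of an arbitrary graph. Write $B(v,t)$ for the set of vertices within distance $t$ of $v$. A metric space has {\em doubling constant} at most $\Delta$ if each of its balls can be covered by $\Delta$ balls of half the radius.

\begin{lemma}\label{lem:doubling}
Let $K=\lceil8/\gamma\rceil$. For any $G$, we can compute in polynomial time a clustering $\cP_0$ with $D(\cP_0)\le\gamma\mu$, such that every set of representatives has doubling constant at most $10K+1$.
\end{lemma}
\begin{proof}
Give $r$ the mass $m(r)=\mu$, and give every other vertex the mass $m(v)=b(v)$. The total mass is $2\mu$, and
\begin{equation}\label{eq:mass}
m(B(v,t))\ge t\qquad\text{for }0\le t\le\mu.
\end{equation}
To see this, follow parent edges from $v$. Either we arrive at $r$ inside the ball, or we leave the ball by a path of length greater than $t$ whose edges are parent edges of vertices in the ball.

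Let $\sigma(v)$ be the largest $t\ge0$ with $m(B(v,t))\ge Kt$. Go through the vertices in non-increasing order of $\sigma$. If some previously selected vertex $u$ has $d(u,v)\le\sigma(u)+\sigma(v)$, put $v$ in the class of one such $u$. Otherwise select $v$ and start a new class. Let $U$ be the set of selected vertices. They are the representatives, except that $r$ represents its class.

The balls $B(u,\sigma(u))$ with $u\in U$ are disjoint, so $\sum_{u\in U}\sigma(u)\le2\mu/K$. The class of $u$ lies in $B(u,2\sigma(u))$. Hence $D(\cP_0)\le8\mu/K\le\gamma\mu$.

Suppose that $Y\subseteq U$ has at least two points and that all distances between them lie in $(t,4t]$. Then $t<\mu$. For distinct $u,u'\in Y$ we have $\sigma(u)<d(u,u')\le4t$, so $m(B(u,5t))<5Kt$ by the definition of $\sigma$. The balls of radius $t/2$ around the points of $Y$ are disjoint and lie in $B(u,5t)$. By~\eqref{eq:mass}, $|Y|<10K$.

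It follows that a ball of radius $2t$ in any subset of $U\cup\{r\}$ contains at most $10K+1$ points with pairwise distances greater than $t$. The balls of radius $t$ around a maximal such set of points cover it.
\end{proof}

We need the following theorem on spanners~\cite{Gottlieb,BLW}. For every $\eps$ and $\Delta$ there is a $\Lambda$ such that, given a finite metric space with doubling constant at most $\Delta$, one can construct in polynomial time a graph on its points with these properties: edge costs are distances; shortest paths exceed distances by a factor of at most $1+\eps$; and the total cost is at most $\Lambda$ times that of a minimum spanning tree. Increasing $\Lambda$ by $1$, we may assume that this {\em spanner} contains a minimum spanning tree.

\begin{theorem}\label{thm:graph}
For every fixed $\eps>0$, there is a deterministic polynomial time algorithm that, given any connected rooted graph with positive edge costs, computes $(1+\eps)$-approximations for both players in the expanding search game, and its value within a factor of $1+\eps$.
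\end{theorem}
\begin{proof}
We may assume that $G$ is complete, with costs $d$. Apply Lemma~\ref{lem:moat} to the clustering of Lemma~\ref{lem:doubling}. Each quotient $G/\cP$ is the complete graph of a metric with doubling constant at most $10K+1$. Let $H_\cP$ be obtained from $G_\cP$ by replacing this complete graph with a spanner, keeping the added leaves. Then $\mu(H_\cP)=\mu(G_\cP)$, and $H_\cP$ is $\Lambda$-light for a $\Lambda$ that depends only on $\eps$. Proposition~\ref{prop:light} gives a $16\eps$-optimal pair for $H_\cP$.

Every search of $H_\cP$ is a search of $G_\cP$. Conversely, a search of $G_\cP$ can be imitated in $H_\cP$ at no more than $1+\eps$ times the cost, and a best response in $G_\cP$ has payoff at most $\mu(G_\cP)$. So the pair is $17\eps$-optimal for $G_\cP$. Proposition~\ref{prop:reduce} now gives a $42\eps$-optimal pair $(\bp,\bx)$ for $G$, and $\max_vC(\bp,v)$ estimates the value. Since $V\ge\mu/2$, the theorem follows on dividing $\eps$ by an absolute constant.
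\end{proof}

The size of the bags affects only the constant factor in Lemma~\ref{lem:width}. The running time is therefore a function of $\eps$ times a polynomial of degree $O(1/\eps^2)$ in the length of the input.

We turn to the continuous game of~\cite{AL13,AL19}. A {\em network} is a connected multigraph whose arcs are intervals of positive length. Let $\lambda$ be its total length. An expanding search is a nested family of closed connected sets $Z(t)$, $0\le t\le\lambda$, where $Z(0)=\{r\}$ and $Z(t)$ has length $t$. The payoff is the first $t$ for which $Z(t)$ contains the Hider's point. Hiding uniformly shows that $V\ge\lambda/2$.

\begin{theorem}\label{thm:network}
The conclusion of Theorem~\ref{thm:graph} also holds for the expanding search game on an arbitrary network.
\end{theorem}
\begin{proof}
Suppose there are $m$ arcs. Divide each into $\lceil3m/\eps\rceil$ equal segments, and let $G$ be the resulting graph. Its edges cost at most $\eps\lambda/m$, and $\mu(G)\le\lambda$. Compute a $42\eps$-optimal pair for $G$.

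In any search of the network, the vertices of $G$ in $Z(t)$ are connected by segments contained in $Z(t)$. Growing a tree inside these sets gives a search of $G$ that reaches every vertex no later. So the Hider's guarantee carries over to the network.

Given a search $\pi$ of $G$, take the vertices in the order in which it reaches them, starting with $r$, and at each vertex search all the incident segments. At any stage, the edges used by $\pi$ within one arc form at most two runs, which start at the ends of the arc. So each arc has at most two further segments that touch a reached vertex. Hence every point of a segment with end $v$ is found by time $C(\pi,v)+2\eps\lambda$. The two players' guarantees on the network thus differ by at most $44\eps\lambda\le88\eps V$, and we rescale $\eps$ as before.
\end{proof}

\section{The Pathwise Search Game}
\label{sec:pathwise}

A search is now a path in the network that starts at $r$ and has speed at most $1$. The payoff is the time at which it first meets the Hider. We reduce from the following problem, which is NP-hard for some constant $\delta\in(0,1)$~\cite{FHKS}: given a $5$-regular graph $H$ with $m$ edges, distinguish the case in which $H$ is $3$-colorable from the case in which every assignment of three colors leaves at least $\delta m$ edges monochromatic.

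We build a network $\cR$ from four kinds of parts. All arcs other than the stem have length~$1$.
\begin{enumerate}
\item The {\em stem} is an arc of length $3m$ from $r$ to a vertex $s$.
\item For each vertex $u$ of $H$ there is a vertex $t_u$, joined to $s$ by three {\em color paths} $P_{u,1},P_{u,2},P_{u,3}$ of six arcs each. The five inner vertices of each path correspond to the five edges of $H$ at $u$.
\item For each edge $uv$ of $H$ and each color $i$, the vertices that correspond to $uv$ on $P_{u,i}$ and $P_{v,i}$ are joined by two {\em links}. A link is a path of three arcs.
\item Each of the two inner vertices of each link carries a {\em bulb}, which consists of three parallel arcs to a new vertex.
\end{enumerate}
There are $6m$ links, and $\cR$ has total length $\lambda=O(m)$.

Spread weight over $\cR$ with density $2$ on the bulbs, $1$ on the color paths and $0$ elsewhere. Let $\Omega=O(m)$ be the total weight. A {\em tour} is a closed path in $\cR$ from $r$, possibly of length zero. Its {\em profit} is the weight of the set it covers minus its length.

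\begin{lemma}\label{lem:yes}
If $H$ is $3$-colorable, there is a random tour, of length at most $2\lambda$ and expected length $\Omega/2$, that covers every point of $\cR$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Permute the colors of a proper coloring at random. Take the stem twice, every link, two random arcs of every bulb and, for each $u$, the two color paths whose index is not the color of $u$. All degrees are even. Since the coloring is proper, every link touches a chosen color path. So the chosen arcs are connected and form a tour.

The profit of this tour is $-6m$ on the stem, $0$ on the color paths, and $2+2-3=1$ on each link with its bulbs. The total is $0$, so its length equals the weight it covers. Each arc is chosen with probability at least $2/3$, with equality if it has positive weight. We use this tour with probability $3/4$, and the tour of length zero otherwise.
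\end{proof}

\begin{lemma}\label{lem:no}
If every assignment of three colors leaves at least $\delta m$ edges monochromatic, then every tour that reaches $s$ has profit at most $-\delta m/10$.
\end{lemma}
\begin{proof}
Call an arc {\em odd} or {\em even} according to the number of times the tour crosses it from end to end. Every vertex meets an even number of odd arcs. On an even arc, the tour travels at least twice the length that it covers.

A bulb has either no odd arcs or two. Its even arcs yield no profit and its odd arcs yield at most $1$ each, so a bulb yields at most $2$. It also follows that the three arcs of a link have the same parity. An odd link yields at most $1$ together with its bulbs. In an even link, each inner vertex that is visited is first reached along a different arc, and that arc is crossed at least twice. So an even link yields at most $0$ together with its bulbs. An arc of a color path yields at most $0$, and at most $-1$ if it is even but is crossed. The stem yields at most $-6m$.

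Define a {\em fault} to be an even link, or an even arc of a color path that is crossed. We have shown that the profit is at most minus the number of faults.

Call a vertex $u$ of $H$ {\em good} if there is no fault on its color paths or among the links attached to them. Suppose $u$ is good. Each inner vertex of its color paths meets two odd links, so parity is constant along each path. By the parity condition at $t_u$, some path $P_{u,i}$ is even, and then none of its arcs is crossed. Give $u$ such a color $i$.

Suppose that two adjacent good vertices $u$ and $v$ get the same color $i$. The two links between $P_{u,i}$ and $P_{v,i}$ can be reached only by crossing an arc of one of these paths. So they are not reached at all, although they are odd, which is a contradiction. Hence, however we color the other vertices, every monochromatic edge meets a vertex that is not good. One fault affects at most two vertices, and so at most ten edges. There are therefore at least $\delta m/10$ faults.
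\end{proof}

\begin{theorem}\label{thm:pathwise}
There is an $\eps_0>0$ such that it is NP-hard to approximate the value of the pathwise search game within a factor of $1+\eps_0$, even on networks whose arcs all have length $1$.
\end{theorem}
\begin{proof}
Attach to $\cR$ a loop at $r$ of length $F=\kappa m$, where $\kappa$ is a large integer constant. The loop and the stem can be subdivided into unit arcs without changing the game.

Suppose that $H$ is $3$-colorable, and let $\theta=8\lambda/F\le1$. The Searcher plays in three phases. In the first, with probability $\theta$ she makes a tour of length $2\lambda$ that covers $\cR$, and otherwise she makes the random tour of Lemma~\ref{lem:yes}. In the second, she goes round the loop in a random direction. In the third, she covers $\cR$ in time $2\lambda$.

A point of $\cR$ is missed in the first phase with probability at most $(1-\theta)/2$, so it is found in expected time at most $4\lambda+(1-\theta)F/2=F/2$. A point of the loop is found in expected time at most $\Omega/2+2\theta\lambda+F/2$. Thus
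\begin{equation}\label{eq:yes}
V\le\frac{F+\Omega}{2}+\frac{16\lambda^2}{F}.
\end{equation}

Now suppose that the hypothesis of Lemma~\ref{lem:no} holds. Spread an additional weight of $\delta m/10$ uniformly over the color paths, so that $\cR$ has weight $\Omega'=\Omega+\delta m/10$. By that lemma, no tour has positive profit for the new weights. Give the loop density $1$, and let the Hider hide in proportion to weight. The total weight is $W=F+\Omega'$.

Fix a search. Let $\omega(t)$ be the weight it covers by time $t$, and let $\tau(t)$ be the time it has spent off the loop. Whenever the Searcher is on the loop, her excursions into $\cR$ together form a tour, so $\omega(t)\le t$. At other times $\omega(t)\le t-\tau(t)+\Omega'$, and $\tau$ grows at unit rate. Hence $\int_0^\infty\max\{\omega(t)-t,0\}\,dt\le\Omega'^2/2$. The expected search time is at least $\int_0^W(1-\omega(t)/W)\,dt$, and so
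\begin{equation}\label{eq:no}
V\ge\frac W2-\frac{\Omega'^2}{2W}\ge\frac{F+\Omega}{2}+\frac{\delta m}{20}-\frac{\Omega'^2}{2F}.
\end{equation}
Since $\lambda$ and $\Omega'$ are $O(m)$, we can fix $\kappa$ so that the bound in~\eqref{eq:no} exceeds the bound in~\eqref{eq:yes} by at least $\delta m/40$. Both bounds are then $O(m)$, so their ratio is bounded away from $1$.
\end{proof}

\section{The Submodular Search Game}
\label{sec:submodular}

It is proved in~\cite{FLV} that every optimal Hider strategy satisfies
\begin{equation}\label{eq:base}
\bx(A)\le f(A)/f(S)\qquad\text{for all }A\subseteq S,
\end{equation}
and that every strategy with this property guarantees $f(S)/2$. Since no payoff exceeds $f(S)$, both players have $2$-approximations that are easy to compute. We show that this cannot be improved.

\begin{theorem}\label{thm:submodular}
For every $\eps\in(0,1)$ there is a $\kappa>0$ with the following property. Consider a randomized algorithm that is given a value oracle for a matroid rank function $f$ on $n$ elements, and that performs a fixed one of the following tasks with probability at least $2/3$:
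\begin{enumerate}[(i)]
\item finding a number between $V$ and $(2-\eps)V$;
\item finding a $(2-\eps)$-approximation for the Searcher;
\item finding a $(2-\eps)$-approximation for the Hider.
\end{enumerate}
Then for infinitely many $n$, it makes at least $2^{\kappa n}$ queries in the worst case.
\end{theorem}
\begin{proof}
Fix an integer $m$ that is large in terms of $\eps$. For an integer $q$ tending to infinity, put $k=m^2q$, $a=(m+1)q$ and $n=m^2k$. Place each element of $S$ independently and uniformly in one of $m$ blocks $B_1,\ldots,B_m$, and define
\begin{align*}
f_0(A)&=\min\{k,|A|\},\\
f_1(A)&=\min\Bigl\{k,\ \sum_{j\le m}\min\{|A\cap B_j|,a\}\Bigr\},\\
f_2(A)&=\min\Bigl\{k,\ |A\cap B_m|+\sum_{j<m}\min\{|A\cap B_j|,a\}\Bigr\}.
\end{align*}
These are rank functions of truncated partition matroids. Denote the values of the three games by $V_0$, $V_1$ and $V_2$.

Given $A$, fix a subset of it of size $\min\{k,|A|\}$. The three functions agree on $A$ unless this subset has more than $a$ elements in some block. By Hoeffding's inequality, that has probability at most $\theta=m\exp(-2q/m^2)$.

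Suppose the algorithm makes at most $\theta^{-1/2}$ queries. Its run on $f_0$ is independent of the blocks. With probability at least $1-\sqrt\theta$, all its queries have the same answers under $f_1$ and $f_2$, and then it gives the same output on all three functions. We show that this is incompatible with each task. Since $\theta^{-1/2}$ is exponential in $n$, the theorem will follow.

(i) Hiding uniformly gives $V_0\ge k(1-k/n)=k(1-m^{-2})$. Searching the blocks in random order gives
\[
V_1\le\frac{a(m+1)}2=\frac k2\Bigl(1+\frac1m\Bigr)^2.
\]
For large $m$, no output is correct for both $f_0$ and $f_1$.

(ii) Let $\bp$ be the output on $f_0$. For a fixed ordering, the first $k$ elements have $f_1$-cost less than $k$ with probability at most $\theta$. By Markov's inequality, with probability at least $1-\sqrt\theta$ such orderings have total mass at most $\sqrt\theta$ under $\bp$. In that event, in the game with cost $f_1$, the uniform Hider obtains at least $(1-\sqrt\theta)(1-m^{-2})k>(2-\eps)V_1$ against $\bp$.

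(iii) Let $\bx$ be the output on $f_0$. With probability at least $3/4-o(1)$, we have both $\bx(B_m)\le4/m$ and $|B_m|\ge mk/2$. Consider the game with cost $f_2$ in that event. Hiding uniformly in $B_m$ shows that $V_2\ge k(1-2/m)$. On the other hand, the Searcher can take $B_1,\ldots,B_{m-1}$ in random order and $B_m$ last. Against $\bx$, this costs at most
\[
\frac{am}2+\frac{4k}m\le k\Bigl(\frac12+\frac5m\Bigr)<\frac{V_2}{2-\eps}. \qedhere
\]
\end{proof}

The game remains hard when the cost function is given explicitly. In the {\em scheduling game} of~\cite{FLV}, the Searcher schedules jobs on one machine subject to precedence constraints, the Hider chooses a job, and the payoff is its completion time.

\begin{proposition}\label{prop:scheduling}
Computing the value of the scheduling game is strongly NP-hard.
\end{proposition}
\begin{proof}
Let $H$ be a graph with vertex set $S$, with $n$ vertices and $m\ge1$ edges. Let $\partial(A)$ be the number of edges that leave $A$, and put $\ell(\pi)=\sum_v\partial(S_v^\pi)$. Computing $\ell^*=\min_\pi\ell(\pi)$ is the NP-hard linear arrangement problem~\cite{GJS}.

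Create a job of length $1$ for each edge, and a job of length $M$ for each vertex, preceded by the jobs of its edges. An edge job is dominated for the Hider, and the Searcher may postpone it until it is needed. So this is the submodular search game on $S$ with
\[
f(A)=w(A)+\tfrac12\partial(A),\qquad w(v)=M+\tfrac12\deg v.
\]
Put $W=f(S)=nM+m$. Every $\bx$ that satisfies~\eqref{eq:base} has $M\le W\bx(v)\le M+\deg v$, and hence $|\bx(v)-1/n|\le m/W$. For such $\bx$ and every $\pi$,
\[
\sum_v\bx(v)w(v)=\frac Wn+O(m^2/M),\qquad\sum_v\bx(v)\partial(S_v^\pi)=\frac{\ell(\pi)}n+O(m^2/M).
\]

The strategy $\bx=w/W$ satisfies~\eqref{eq:base}, and for this strategy
\[
\sum_v\bx(v)w(S_v^\pi)=\frac W2+\frac12\sum_v\bx(v)w(v)
\]
for every $\pi$. This gives a lower bound on $V$. For an upper bound, play an optimal arrangement or its reverse, with equal probabilities, against an optimal Hider strategy. The latter satisfies~\eqref{eq:base}, and the mean of $w(S_v^\pi)$ is $(W+w(v))/2$. The two bounds give
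\[
V=\frac W2+\frac{W+\ell^*}{2n}+O(m^2/M).
\]
If $M$ is a sufficiently large constant multiple of $nm^2$, then $V$ determines $\ell^*$.
\end{proof}

\section{Final remarks}

We have seen that the expanding search game has an approximation scheme on every graph and network, while the pathwise game has none unless $\mathrm P=\mathrm{NP}$, and the submodular game cannot be approximated within a constant factor below $2$ with polynomially many queries. The scheme is not practical, since its dependence on $1/\eps$ is a tower of exponentials of fixed height. We have not determined whether the expanding search game has a fully polynomial scheme, or whether solving it exactly is NP-hard. For the pathwise game, our constant $\eps_0$ is very small, and the best factor between $1+\eps_0$ and $4/3$ remains unknown.

It would also be natural to let the Hider conceal several objects, all of which must be found, as in~\cite{L13}. The payoff then depends on the joint distribution of the times at which vertices are reached, and the dynamic program of Lemma~\ref{lem:width} no longer applies. Does that game have an approximation scheme as well?

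\end{document}
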